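\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\HH}{\mathfrak{H}^{*}}
\newcommand{\UH}{\mathfrak{UH}^{*}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\spn}{span}

\title{The I/O complexity of hybrid matrix multiplication\\ algorithms with arbitrary base case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the I/O complexity of hybrid algorithms for square matrix multiplication that combine the standard algorithm with fast recursive schemes of \emph{any} base case, when intermediate values may be recomputed. Such bounds were known for the $2\times2$ base case. We ask only that the products of each scheme be linearly independent, a condition which can always be met by deleting superfluous products.

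If a scheme of exponent $\omega_0$ is used down to size $n_0$, the I/O complexity with $M\le n^2$ words of fast memory is
$\Theta\bigl((n/\max\{n_0,\sqrt M\})^{\omega_0}\max\{1,n_0/\sqrt M\}^3M\bigr)$.
For $n_0\gg\sqrt M\gg1$ we also obtain the exact leading constant, which is $2$. These statements follow from a bound for non-uniform, non-stationary algorithms, in which every recursive call chooses its own scheme. Bounds for $p$ processors are given as well.

Thus recomputation saves at most a constant factor for square schemes. We show that this fails for rectangular schemes, where it can save a power of $M$, and we determine that power for schemes with no zero coefficient.

The proof replaces the combinatorial analysis of encoder graphs by a dimension count for spaces of bilinear forms.
\end{abstract}

\section{Introduction}

Moving a word between two levels of memory, or between two processors, often costs more than operating on it. It is therefore useful to know how much traffic an algorithm forces on every one of its schedules. The question is hardest when a schedule may discard a value and compute it again later, since a cut in the dependency graph then need not correspond to any transfer of data.

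We study this question for \emph{hybrid} matrix multiplication algorithms. These apply fast recursive schemes for a while and then switch to the standard algorithm, and they may make a different choice in every recursive call. De Stefani~\cite{DS19} obtained tight bounds, allowing recomputation, when every scheme multiplies $2\times2$ matrices with seven products. His extension to other base cases is conditional: the sub-problems must have disjoint inputs, and the encoder graphs must have a connectivity property of Strassen's encoder. General schemes need not satisfy these conditions; the first fails as soon as two products share an operand. We show that neither is needed.

\paragraph{Previous and Related Work:}
Strassen's scheme~\cite{Str69} has exponent $\log_27$, which cannot be improved with a $2\times2$ base case~\cite{Win71}. Larger base cases are thus behind every smaller exponent, from a practical $4\times4$ scheme with $48$ products~\cite{Dum26} to the recently announced bound $\omega\le9/4$ over $\mathbb C$~\cite{OAI26}.

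Hong and Kung~\cite{HK81} introduced I/O complexity and proved an $\Omega(n^3/\sqrt M)$ bound for the standard algorithm. Irony, Toledo and Tiskin~\cite{ITT04} derived this bound and its parallel version from the Loomis--Whitney inequality~\cite{LW49}. Smith, Lowery, Langou and van de Geijn~\cite{SLLG} found the sharp leading term $2n^3/\sqrt M$.

For fast algorithms \emph{without recomputation}, Ballard, Demmel, Holtz and Schwartz~\cite{BDHS12} proved the bound $\Omega((n/\sqrt M)^{\omega_0}M)$ under a connectivity assumption on the base graph. Rectangular schemes were treated in~\cite{BDHLS-rect}, and parallel bounds independent of the memory size in~\cite{BDHLS-scal}. Scott, Holtz and Schwartz~\cite{SHS15} replaced connectivity by the assumption that no nontrivial linear combination is reused. Scott~\cite{Sco15} went on to general recursive algorithms, with tight bounds for square and nearly square steps. Solomonik, Demmel and Hoefler~\cite{SDH21} and Ju, Zhang and Solomonik~\cite{JZS} bound communication through ranks of submatrices of the encoding and decoding matrices, again without recomputation.

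\emph{With recomputation}, the tight bound was proved for Strassen's algorithm by Bilardi and De Stefani~\cite{BD17}, and for other schemes with $2\times2$ base case by Nissim and Schwartz~\cite{NS19}. The closest work to ours is~\cite{DS19}. For hybrid algorithms built from such schemes it gives the lower bound
\begin{equation}\label{eq:old}
\max\{2n^2,\ c\,|\cT|/\sqrt M,\ \nu_2M\},\qquad c\approx0.39 .
\end{equation}
Here $|\cT|$ counts the elementary products of the standard sub-problems of size at least $2\sqrt M$, and $\nu_2$ counts the fast steps at which the size drops below $2\sqrt M$. We know of no tight bound with recomputation for general base cases, even for a single scheme applied all the way down.

\paragraph{Our results:}
We consider a class $\HH$ of hybrid algorithms in which each recursive call may use any scheme, square or rectangular, whose products are linearly independent. The encoders may be arbitrary linear circuits and may be shared among sub-problems. Theorem~\ref{thm:main} gives the lower bound
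\[
\max\Bigl\{\tfrac34|\cZ|,\ \frac{2|\cT|}{\sqrt M}-|\cZ_1|\Bigr\}
\]
together with its parallel versions. Here $\cZ$ is the set of outputs of the last sub-problems with inner dimension at least $\sqrt M$. The sets $\cZ_1$ and $\cT$ consist of the outputs and the elementary products of the standard ones among them. The constants do not depend on the schemes. On the class of~\cite{DS19} the bound multiplies both nontrivial terms of~\eqref{eq:old} by at least $3$. Theorem~\ref{thm:uniform} gives closed forms for uniform algorithms.

Theorem~\ref{thm:tight} matches the lower bound, without recomputation, whenever the schemes have bounded size and the sub-problems have bounded aspect ratio. This covers every square algorithm built from a finite list of square schemes. The leading constants agree when the standard sub-problems dominate the cost. Theorem~\ref{thm:circuits} shows that, for uniform algorithms, the bound $\Omega(|\cZ|)$ holds for every arithmetic circuit that computes the values in $\cZ$.

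It is natural to ask whether recomputation is useless for all recursive matrix multiplication algorithms (cf.~\cite{NS19}). Theorem~\ref{thm:rect} shows that it is not. For the rectangular scheme of Hopcroft and Kerr~\cite{HopK71}, for instance, recomputation beats by a power of $M$ the bound that~\cite{BDHLS-rect} proved to be tight without it.

Our argument keeps the outline of~\cite{BD17,DS19}: we bound dominator sets of the outputs of selected sub-problems, and we split a dominator into an internal and an external part. The segment length that produces the constant $2$ is that of~\cite{SLLG}, and measuring data by the dimension of its span goes back at least to~\cite{SDH21}. The new ingredient is Lemma~\ref{lem:indep}. Unrelated sub-problems may share many operands, but they occupy independent subspaces of the space of bilinear forms. This one fact replaces all properties of the encoders.

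\paragraph{Paper organization:}
Section~\ref{sec:prelim} fixes the machine models. Sections~\ref{sec:alg} and~\ref{sec:cdag} describe the algorithms and their graphs. Section~\ref{sec:msp} introduces maximal sub-problems and states the lemmas on dominators. Section~\ref{sec:bounds} proves the lower bounds and discusses their tightness and their limits. The remaining proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

The algorithms compute $\bC=\bA\bB$ using constants from a field $\F$, and we regard the entries of $\bA$ and $\bB$ as indeterminates. (Constants from a commutative ring may be read modulo a maximal ideal, which leaves the graph of the algorithm unchanged.) Let $U$ and $V$ be the spaces of linear forms in the entries of $\bA$ and of $\bB$. We identify the space of bilinear forms with $U\otimes V$. For subspaces $X\subseteq U$ and $Y\subseteq V$, the span $X\otimes Y$ of their products has dimension $\dim X\cdot\dim Y$.

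A \emph{computational directed acyclic graph} (CDAG) has a vertex for each input and each operation, with edges from operands to results. Each vertex has a \emph{value}, which fills one memory word. Every vertex has a path to an output, so every operation is executed at least once.

\begin{definition}[Dominator set~\cite{HK81}]
A set $D$ of vertices \emph{dominates} a vertex $v$ if every path from an input to $v$, endpoints included, meets $D$. It dominates a set if it dominates each element.
\end{definition}

If $D$ dominates $v$, then either $v\in D$, or $v$ is not an input and $D$ dominates all its predecessors. We will argue by induction along this alternative.

\paragraph{I/O model and machine models:}
The sequential machine is the red-blue pebble game of~\cite{HK81}. It has a cache of $M$ words, initially empty, and an unbounded slow memory. The inputs start in slow memory and the outputs must end there. A schedule may \emph{read} a value into the cache, \emph{write} a value to slow memory, discard a value, or compute in the cache a vertex whose predecessors are all in the cache. A vertex may be computed any number of times. The \emph{I/O complexity} $IO_G(M)$ of a CDAG $G$ is the least possible number of reads and writes.

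The parallel machine has $p$ processors, each with a local memory of $M$ words, which exchange point-to-point messages. Each processor starts with at most $I\le M$ input values. Inputs may be replicated, outputs may end anywhere, and the load need not be balanced. The cost $W$ of a schedule is the largest number of words sent plus received by one processor.

To treat both machines at once, we call a local memory a cache, a receive a read, and a send a write. The sequential bounds then correspond to $p=1$ and $I=0$. If one transfer can move $B$ words, all our lower bounds hold after division by $B$.

A \emph{segment} is a set of consecutive operations of one processor. The following fact is immediate by induction on time.
\begin{quote}
$(\ast)$ The vertices that are in the cache at the start of a segment, or are read during it, dominate every vertex that is in the cache at some moment of the segment.
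\end{quote}

\section{Hybrid matrix multiplication algorithms}\label{sec:alg}

A problem $P$ of \emph{shape} $(m_P,k_P,n_P)$ asks for the product $\bC_P$ of an $m_P\times k_P$ matrix $\bA_P$ and a $k_P\times n_P$ matrix $\bB_P$. We call $k_P$ its \emph{inner dimension}. A problem can be attacked in two ways.

\medskip\noindent\textbf{Standard algorithms:}
All \emph{elementary products} $\bA_P[i][l]\,\bB_P[l][j]$ are computed. Each entry $\bC_P[i][j]$ is the root of a \emph{summation tree}, of arbitrary form, whose leaves are its $k_P$ elementary products. Different entries have vertex-disjoint trees.

\medskip\noindent\textbf{Recursive schemes with arbitrary base case:}
A \emph{scheme of type} $\langle x,y,z;q\rangle$, with $xyz\ge2$, is an identity
\[
\ba\bb=\sum_{s=1}^q u_s(\ba)\,v_s(\bb)\,w_s
\]
for $x\times y$ matrices $\ba$ and $y\times z$ matrices $\bb$. Here $u_s,v_s$ are nonzero linear forms and $w_s\in\F^{x\times z}$ is nonzero. The scheme is \emph{square} if $x=y=z$. It is \emph{irredundant} if the $q$ bilinear forms $u_s(\ba)v_s(\bb)$ are linearly independent.

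In a redundant scheme some product is a combination of the others, and it can be deleted after adjusting the $w_s$. So every scheme can be made irredundant, and a scheme with the fewest possible products already is. This includes all schemes of type $\langle2,2,2;7\rangle$~\cite{Win71}. The scheme of type $\langle x,y,z;xyz\rangle$ given by the definition of the product is irredundant too.

To apply a scheme to a problem $P$ of shape $(m,k,n)$, we require that $m'=\lfloor m/x\rfloor$, $k'=\lfloor k/y\rfloor$ and $n'=\lfloor n/z\rfloor$ be positive. We cut $\bA_P$ into $x\times y$ contiguous blocks of size $m'\times k'$, and $\bB_P$ into $y\times z$ contiguous blocks of size $k'\times n'$. Evaluating $u_s$ and $v_s$ on the blocks gives the operands of a sub-problem $P_s$ of shape $(m',k',n')$. The $q$ results are combined according to the $w_s$. If some rows or columns are left over, the elementary products that involve them are computed directly and added in. This is known as \emph{peeling}~\cite{HL96}.

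\medskip
An algorithm $\alg$ in the class $\HH$ is a finite rooted tree of sub-problems whose root is the whole problem. Each internal node has an irredundant scheme of its own, which generates its children. Each leaf is solved by a standard algorithm and is called a \emph{standard sub-problem}. Two sub-problems are \emph{unrelated} if neither is an ancestor of the other, and an \emph{antichain} is a set of pairwise unrelated sub-problems. The class studied in~\cite{DS19} is the case in which all schemes have type $\langle2,2,2;7\rangle$.

The \emph{uniform} subclass $\UH(b,q,n_0)$ consists of the algorithms for square matrices of size $n=b^\ell n_0$ that use schemes of type $\langle b,b,b;q\rangle$ for $\ell$ levels and standard algorithms at size $n_0$. We write $\omega_0=\log_bq$.

An algorithm is \emph{$\rho$-balanced} if $x,y,z\le\rho$ for all its schemes, and the three dimensions of each sub-problem are within a factor $\rho$ of each other. Algorithms for square matrices built from a finite list of square schemes are $\rho$-balanced for a fixed $\rho$. Balance is needed only for upper bounds.

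\section{The CDAG of algorithms in $\HH$}\label{sec:cdag}

For a sub-problem $P$, let $U_P\subseteq U$, $V_P\subseteq V$ and $\cC_P\subseteq U_P\otimes V_P$ be the spans of the entries of $\bA_P$, $\bB_P$ and $\bC_P$.

\paragraph{Construction:}
We consider CDAGs with three kinds of vertices. An \emph{encoding} vertex is an input, or a linear combination of encoding vertices that all belong to $\bA$ or all belong to $\bB$. A \emph{product} vertex multiplies an encoding vertex of $\bA$ by one of $\bB$. A \emph{decoding} vertex is a linear combination of product and decoding vertices.

\begin{definition}[Implementation]
Such a CDAG \emph{implements} $\alg\in\HH$ if each sub-problem $P$ can be assigned a set $S_P$ of product and decoding vertices so that the following hold.
\begin{enumerate}
\item[(G1)] The sets of unrelated sub-problems are disjoint.
\item[(G2)] Every decoding vertex of $S_P$ has all its predecessors in $S_P$. Every product vertex of $S_P$ multiplies a form in $U_P$ by a form in $V_P$.
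\item[(G3)] $S_P$ contains a set $\cZ_P$ of $m_Pn_P$ vertices whose values form a basis of $\cC_P$.
\item[(G4)] If $P$ is standard, then $S_P$ contains its summation trees, and $\cZ_P$ is the set of their roots.
\end{enumerate}
\end{definition}

The usual recursive construction, used in~\cite{DS19}, satisfies these conditions: take for $S_P$ the product and decoding vertices created while solving $P$. The definition allows more. Encoding vertices may be shared by any number of sub-problems, and operands and results may be kept in another basis, as in~\cite{KS20}.

In the \emph{plain} implementation, each entry of an operand of a non-root sub-problem, and each entry of a result, is accumulated by its own chain of operations of in-degree at most two. Standard sub-problems sum in increasing order of the inner index.

\paragraph{Properties of the CDAG:}
Irredundancy enters the lower bounds only through the next lemma.

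\begin{lemma}[Proof in Appendix~\ref{app:indep}]\label{lem:indep}
Let $\alg\in\HH$. For every sub-problem $P$, the entries of $\bA_P$ are linearly independent, and so are those of $\bB_P$. For every antichain $\mathcal F$, the sum $\sum_{P\in\mathcal F}U_P\otimes V_P$ is direct. Consequently, for all subspaces $X\subseteq U$ and $Y\subseteq V$,
\begin{equation}\label{eq:key}
\sum_{P\in\mathcal F}\dim(X\cap U_P)\,\dim(Y\cap V_P)\le\dim X\cdot\dim Y .
\end{equation}
\end{lemma}

\section{Maximal sub-problems and their properties}\label{sec:msp}

We adapt a notion from~\cite{DS19}, lowering its threshold from $2\sqrt M$ to $\sqrt M$.

\begin{definition}[Maximal sub-problems]
A sub-problem $P$, possibly the root, is \emph{large} if $k_P\ge\sqrt M$. It is a \emph{maximal sub-problem} (MSP) if it is large and has no large child. An MSP is of \emph{Type 1} if it is standard, and of \emph{Type 2} otherwise.
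\end{definition}

Inner dimensions do not increase down the tree, so the MSPs form an antichain. Let $\cZ$ be the union of the sets $\cZ_P$ over all MSPs, and $\cZ_1$ the union over those of Type 1. Let $\cT$ be the set of elementary product vertices of the Type 1 MSPs. By (G1),
\[
|\cZ|=\sum_{P\text{ MSP}}m_Pn_P,\qquad
|\cT|=\sum_{P\text{ of Type 1}}m_Pk_Pn_P,\qquad
|\cZ_1|\le|\cT|/\sqrt M .
\]
These numbers depend only on $M$ and on the tree of sub-problems.

\paragraph{Properties of MSPs:}
The first lemma concerns a single matrix product. It is a linear-algebraic counterpart of the bound on the Grigoriev flow of matrix multiplication~\cite[Theorem 10.5.1]{Sav98} that is used in~\cite{BD17,DS19}.

\begin{lemma}[Proof in Appendix~\ref{app:flow}]\label{lem:flow}
Let $\bA'$ be an $m\times k$ matrix and $\bB'$ a $k\times n$ matrix whose entries form bases of spaces $U'\subseteq U$ and $V'\subseteq V$. Let $\cC'$ be the span of the entries of $\bA'\bB'$. For all subspaces $X\subseteq U'$ and $Y\subseteq V'$,
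\[
k^2\dim\bigl(\cC'\cap(X\otimes Y)\bigr)\le\dim X\cdot\dim Y .
\]
\end{lemma}

By~\eqref{eq:key}, estimates for single sub-problems can be added with no loss. This gives the next two lemmas, which hold in every implementation.

\begin{lemma}[Proof in Appendix~\ref{app:dom}]\label{lem:dom}
If $D$ dominates $Z\subseteq\cZ$ and $|D|\le4M$, then $|Z|\le|D|$.
\end{lemma}

\begin{lemma}[Proof in Appendix~\ref{app:lw}]\label{lem:lw}
Let $T\subseteq\cT$ meet at most $c$ summation trees, and let $D$ be a set of encoding vertices that dominates both operands of every product in $T$. Then $|T|\le\bigl((|D|+c)/3\bigr)^{3/2}$.
\end{lemma}

\section{I/O lower bounds for algorithms in $\HH$ and $\UH$}\label{sec:bounds}

\begin{theorem}\label{thm:main}
Let $G$ be any implementation of an algorithm $\alg\in\HH$, and let
\[
L=\max\Bigl\{\tfrac34|\cZ|,\ \frac{2|\cT|}{\sqrt M}-|\cZ_1|\Bigr\}.
\]
The following hold for all schedules, with or without recomputation.
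\begin{enumerate}
\item[(i)] On the sequential machine, $IO_G(M)\ge L$.
\item[(ii)] On $p$ processors with local memories of $M$ words, $W\ge L/p-I$.
\item[(iii)] On $p$ processors with local memories of any size, the sets $\cZ$ and $\cT$ defined by the value $M=I+W$ satisfy $|\cZ|\le pM$ and $|\cT|\le pM^{3/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a schedule of cost $W$. We prove (i) and (ii) together, one term of $L$ at a time.

\medskip\noindent\textbf{Outputs of the MSPs.}
Consider a processor that performs $R$ reads, and cut its operations into segments after every $3M$-th read. There are at most $R/(3M)$ cuts. Let $D_j$ be the set of vertices that are in the cache at the start of segment $j$ or are read during it. Then $|D_j|\le4M$. By $(\ast)$ and Lemma~\ref{lem:dom}, at most $|D_j|$ vertices of $\cZ$ are computed in segment $j$.

The cache holds at most $I$ words at the beginning and at most $M$ at each cut. So the number of vertices of $\cZ$ computed by the processor is at most
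\[
\sum_j|D_j|\le I+M\cdot\frac R{3M}+R\le I+\tfrac43W .
\]
Every vertex of $\cZ$ is computed by some processor. Hence $W\ge\frac34|\cZ|/p-\frac34I$.

\medskip\noindent\textbf{Elementary products.}
We first select one computation of each vertex in the summation trees of the Type 1 MSPs. For a root, select any of its computations. Suppose a computation of a vertex has been selected, and let $v$ be a child of that vertex in the summation tree. The copy of $v$ used as an operand came, through zero or more transfers, from a particular earlier computation of $v$. Select that one.

Give each of these vertices a \emph{token}. The token appears at the selected computation of the vertex, follows the transfers just described, and disappears at the selected computation of the parent. The token of a root disappears right after it appears. While a token is in a cache, its vertex occupies a word of that cache.

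A \emph{visit} of a summation tree to a processor is a maximal period during which the cache contains a token of that tree. When the tokens of children disappear, that of their parent appears in the same cache. So a visit can end only when a token is written or when the selected computation of the root takes place. Each write moves at most one token. Therefore the number of visits to a processor $\pi$ is at most its number of writes plus $r_\pi$, where $r_\pi$ counts the roots whose selected computation is on $\pi$. Note that $\sum_\pi r_\pi=|\cZ_1|$.

Call an operation an \emph{event} if it reads an encoding vertex or starts a visit. No operation does both, and none starts two visits. The number $E_\pi$ of events on $\pi$ thus satisfies
\begin{equation}\label{eq:events}
E_\pi\le W+r_\pi .
\end{equation}

Cut the operations of $\pi$ after every $2M$-th event. For segment $j$, let $D'_j$ be the set of encoding vertices that are in the cache at its start or are read during it. Let $c_j$ be the number of trees that have a token in the cache at some moment of the segment, and put $d_j=|D_j'|+c_j$. Each vertex or tree counted by $d_j$ has its own word of the cache at the start of the segment, or its own event in the segment. Hence
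\[
d_j\le3M,\qquad \sum_jd_j\le I+M\cdot\frac{E_\pi}{2M}+E_\pi=I+\tfrac32E_\pi .
\]

Let $T_j\subseteq\cT$ be the set of products whose selected computation lies in segment $j$. It meets at most $c_j$ trees. A path to an encoding vertex contains only encoding vertices, so by $(\ast)$ the set $D'_j$ dominates the operands of $T_j$. Lemma~\ref{lem:lw} gives
\[
|T_j|\le(d_j/3)^{3/2}\le d_j\sqrt M/3 .
\]
Summing over all segments and processors, and using~\eqref{eq:events}, we obtain
\[
\frac{2|\cT|}{\sqrt M}\le\sum_\pi\Bigl(\tfrac23I+E_\pi\Bigr)\le\tfrac23pI+pW+|\cZ_1| .
\]
This proves (i) and (ii).

\medskip\noindent\textbf{Memories of any size.}
Let $M=I+W$, and treat all operations of a processor $\pi$ as one segment. By $(\ast)$ and Lemma~\ref{lem:dom}, the processor computes at most $M$ vertices of $\cZ$. Thus $|\cZ|\le pM$ and $r_\pi\le M$. The quantity $d_j$ of the single segment is at most $I+E_\pi\le I+W+r_\pi\le2M$. By Lemma~\ref{lem:lw}, at most $(2M/3)^{3/2}\le M^{3/2}$ vertices of $\cT$ have their selected computation on $\pi$. This proves (iii).
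\end{proof}

The second term of $L$ is at least $|\cT|/\sqrt M$, so $L=\Omega(|\cZ|+|\cT|/\sqrt M)$. Some correction such as $-I$ is unavoidable in (ii): if each of $n^2$ processors starts with a row of $\bA$ and a column of $\bB$, the standard algorithm needs no communication.

To compare with~\eqref{eq:old}, consider an algorithm in the class of~\cite{DS19}. A standard sub-problem of size $n_P\ge2\sqrt M$ contributes at least $\frac32n_P^3/\sqrt M$ to the second term of $L$, and the other Type 1 MSPs contribute positive amounts. The $\nu_2$ sub-problems counted in~\eqref{eq:old} are unrelated and have at least $4M$ outputs each. Replacing a sub-problem by its seven children increases the number of outputs, so $|\cZ|\ge4\nu_2M$ and $L\ge3\nu_2M$. The remaining term $2n^2$ is just the cost of reading the input.

\paragraph{I/O lower bounds for uniform algorithms:}
For $\UH(b,q,n_0)$ the sets $\cZ$ and $\cT$ can be counted explicitly.

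\begin{theorem}\label{thm:uniform}
Let $G$ implement an algorithm in $\UH(b,q,n_0)$ for matrices of size $n$, and let $\nu=(n/n_0)^{\omega_0}$. For $M\le n^2$ we have $IO_G(M)\ge L_0$ and $W\ge L_0/p-I$, where
\[
L_0=\begin{cases}
\dfrac{3b^2}{4q}\Bigl(\dfrac n{\sqrt M}\Bigr)^{\omega_0}M&\text{if }n_0<\sqrt M,\\[3mm]
\Bigl(2-\dfrac{\sqrt M}{n_0}\Bigr)\dfrac{\nu\,n_0^3}{\sqrt M}&\text{if }n_0\ge\sqrt M .
\end{cases}
\]
For local memories of any size,
\[
I+W\ge n^2\Bigl(\frac{b^2}{qp}\Bigr)^{2/\omega_0}\ \text{ if }p<\nu,\qquad
I+W\ge n_0^2\Bigl(\frac\nu p\Bigr)^{2/3}\ \text{ if }p\ge\nu .
\]
\end{theorem}

\begin{proof}
If $n_0\ge\sqrt M$, the MSPs are the $\nu$ standard sub-problems, so $|\cT|=\nu n_0^3$ and $|\cZ|=|\cZ_1|=\nu n_0^2$. If $n_0<\sqrt M\le n$, there are $(n/k)^{\omega_0}$ MSPs of a common size $k<b\sqrt M$. Since $q\ge b^2$,
\begin{equation}\label{eq:count}
|\cZ|=n^{\omega_0}k^{2-\omega_0}\ge\frac{b^2}q\Bigl(\frac n{\sqrt M}\Bigr)^{\omega_0}M .
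\end{equation}
Parts (i) and (ii) of Theorem~\ref{thm:main} now give the first claim.

For the second, put $M=I+W$ and use part (iii). Suppose $p<\nu$. Then $M\le n_0^2$ is impossible, as it would give $\nu n_0^2\le pM\le pn_0^2$. If $n_0^2<M\le n^2$, the claim follows from~\eqref{eq:count} and $|\cZ|\le pM$. If $M>n^2$ it is trivial. Suppose instead $p\ge\nu$. If $M>n_0^2$ the claim is trivial, and otherwise it follows from $\nu n_0^3\le pM^{3/2}$.
\end{proof}

With $n_0=1$, this is the bound $\Omega((n/\sqrt M)^{\omega_0}M)$ for every irredundant square scheme, with recomputation allowed.

\paragraph{On the tightness of the bound:}
The lower bound is attained for every balanced tree of sub-problems. In the next theorem the implicit constants depend only on $\rho$.

\begin{theorem}[Proof in Appendix~\ref{app:tight}]\label{thm:tight}
Let $\alg\in\HH$ be $\rho$-balanced with a large root, and let $M$ exceed a constant depending on $\rho$. The plain implementation $G$ has a sequential schedule without recomputation that performs at most
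\[
\frac{2|\cT|}{\sqrt M-2}+O(|\cZ|)
\]
reads and writes. If $pM$ exceeds a suitable constant times the size of the input, $G$ also has a parallel schedule with $W=O\bigl((|\cZ|+|\cT|/\sqrt M)/p+M\bigr)$.
\end{theorem}

Together with Theorem~\ref{thm:main}, this gives
\[
IO_G(M)=\Theta\bigl(|\cZ|+|\cT|/\sqrt M\bigr).
\]
Neither recomputation nor another implementation can improve on it by more than a constant factor. Moreover $IO_G(M)=(2+o(1))|\cT|/\sqrt M$ whenever $M\to\infty$ and $|\cZ|=o(|\cT|/\sqrt M)$. For uniform algorithms this is the range $n_0\gg\sqrt M\gg1$.

The parallel bound is tight up to the additive term $O(M)$. Our parallel schedule controls only the words per processor, not the running time. A concurrent algorithm of optimal communication cost for Strassen's scheme is given in~\cite{CAPS}.

\paragraph{On the hypotheses:}
The proof of Theorem~\ref{thm:main} uses only (G1)--(G4) and the conclusion of Lemma~\ref{lem:indep}. It therefore applies to an algorithm with redundant schemes too, if at each node we count only the children given by a linearly independent set of products.

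Dependent products cannot be counted in general. Over $\mathbb Q$, take the scheme of type $\langle1,2,1;2K\rangle$ that lists each of the two obvious products $K$ times with weight $1/K$. Apply it once to matrices of even size $n\ge12$, with $M=3n$, so that $|\cT|=Kn^3$. By loading one row and one column at a time, a schedule needs only $2n^3+n^2$ transfers, however large $K$ is.

It also matters that the results of the sub-problems are actually formed. Consider steps of the standard $\langle2,2,2;8\rangle$ scheme followed by Strassen steps, and the same steps in the opposite order. Up to a permutation of rows and columns, the two algorithms compute the same scalar products. Yet by Theorems~\ref{thm:main} and~\ref{thm:tight} their I/O complexities differ by a factor $\Theta(M^{(3-\log_27)/2})$, once each group has at least $\log_2\sqrt M$ steps.

\paragraph{Generalization to arbitrary circuits:}
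For uniform algorithms, forming those results is all that the bound $\Omega(|\cZ|)$ requires.

\begin{theorem}[Proof in Appendix~\ref{app:circuits}]\label{thm:circuits}
Suppose that $\alg\in\HH$ uses no peeling and that all its MSPs have the same inner dimension. Let $G$ be any CDAG whose inputs are the entries of $\bA$ and $\bB$, and whose other vertices compute polynomials of their predecessors. If each entry of $\bC_P$, for each MSP $P$, is the value of a vertex of $G$, then $IO_G(M)\ge\frac16\sum_{P\text{ MSP}}m_Pn_P$.
\end{theorem}

\paragraph{Rectangular schemes and the power of recomputation:}
Theorem~\ref{thm:main} holds for all shapes, but Theorem~\ref{thm:tight} assumes balance. Without balance, the conclusion that recomputation does not help is false. Call a scheme \emph{dense} if no coefficient of any $u_s$, $v_s$ or $w_s$ is zero.

\begin{theorem}[Proof in Appendix~\ref{app:rect}]\label{thm:rect}
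Fix a scheme of type $\langle x,y,z;q\rangle$. Let $N=\max\{xy,yz\}$ and $N_*=\max\{N,xz\}$, and suppose $q>N_*$. Let $G_t$ be the plain implementation of $t$ levels of this scheme on a problem of shape $(x^t,y^t,z^t)$. For $M\le N^t$ larger than a constant,
\begin{equation}\label{eq:rect}
IO_{G_t}(M)=O\bigl(q^t\,M^{-\log_N(q/N_*)}\bigr).
\end{equation}
If the scheme is dense, then~\eqref{eq:rect} is tight, whereas the best schedule without recomputation costs $\Theta\bigl(q^t\,M^{-\log_{N_*}(q/N_*)}\bigr)$. All constants depend only on the scheme.
\end{theorem}

So, for such a dense scheme, recomputation helps asymptotically if and only if $y<\min\{x,z\}$. Over an infinite field every scheme has a dense version of the same type. Indeed, apply it to $\mathbf F\ba\mathbf G^{-1}$ and $\mathbf G\bb\mathbf H^{-1}$ and undo the change of basis in the result. Each new coefficient is a nonzero rational function of the invertible matrices $\mathbf F,\mathbf G,\mathbf H$, so a generic choice works.

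The gap also occurs for a classical scheme. By~\cite[Theorem 1]{BDHLS-rect}, schedules without recomputation cost $\Omega(q^t/M^{\log_{xz}q-1})$ whenever the decoding graph of the base case is connected. This applies to the $\langle3,2,3;15\rangle$ scheme of Hopcroft and Kerr~\cite[Section 5.2]{BDHLS-rect}, and gives $\Omega(15^t/M^{0.232\ldots})$. With recomputation,~\eqref{eq:rect} gives $O(15^t/M^{0.285\ldots})$.

\section{Conclusion}

For hybrid algorithms built from a finite list of irredundant square schemes, the optimal I/O cost is determined up to a constant factor by the tree of sub-problems. The wiring of the encoders cannot lower it, and neither can recomputation. When the standard sub-problems dominate, the leading constant is determined as well. For rectangular schemes recomputation can change the exponent of $M$.

Two questions remain open. We do not know the optimal leading constant when Type 2 MSPs dominate. For unbalanced recursions we have found the exponent only for plain implementations of dense schemes. For sparse ones, including that of Hopcroft and Kerr, there is a gap between Theorem~\ref{thm:main} and~\eqref{eq:rect}.

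\begin{thebibliography}{99}\small
\bibitem{BDHLS-scal} G. Ballard, J. Demmel, O. Holtz, B. Lipshitz, O. Schwartz. Brief announcement: Strong scaling of matrix multiplication algorithms and memory-independent communication lower bounds. SPAA 2012.
\bibitem{CAPS} G. Ballard, J. Demmel, O. Holtz, B. Lipshitz, O. Schwartz. Communication-optimal parallel algorithm for Strassen's matrix multiplication. SPAA 2012.
\bibitem{BDHLS-rect} G. Ballard, J. Demmel, O. Holtz, B. Lipshitz, O. Schwartz. Graph expansion analysis for communication costs of fast rectangular matrix multiplication. arXiv:1209.2184, 2012.
\bibitem{BDHS12} G. Ballard, J. Demmel, O. Holtz, O. Schwartz. Graph expansion and communication costs of fast matrix multiplication. \emph{J. ACM} 59(6), 2012.
\bibitem{BD17} G. Bilardi, L. De Stefani. The I/O complexity of Strassen's matrix multiplication with recomputation. WADS 2017. arXiv:1605.02224.
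\bibitem{DS19} L. De Stefani. The I/O complexity of hybrid algorithms for square matrix multiplication. arXiv:1904.12804, 2019.
\bibitem{Dum26} J.-G. Dumas, C. Pernet, A. Sedoglavic, J. Stapleton, P. Tichavsk\'y. Fast matrix multiplication via recursive $\langle4\times4\times4{:}48\rangle$ algorithms into practice. arXiv:2609.12027, 2026.
\bibitem{HK81} J.-W. Hong, H. T. Kung. I/O complexity: The red-blue pebble game. STOC 1981.
\bibitem{HopK71} J. E. Hopcroft, L. R. Kerr. On minimizing the number of multiplications necessary for matrix multiplication. \emph{SIAM J. Appl. Math.} 20, 1971.
\bibitem{HL96} S. Huss-Lederman, E. M. Jacobson, J. R. Johnson, A. Tsao, T. Turnbull. Implementation of Strassen's algorithm for matrix multiplication. Supercomputing 1996.
\bibitem{ITT04} D. Irony, S. Toledo, A. Tiskin. Communication lower bounds for distributed-memory matrix multiplication. \emph{J. Parallel Distrib. Comput.} 64, 2004.
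\bibitem{JZS} C. Ju, Y. Zhang, E. Solomonik. Communication lower bounds for nested bilinear algorithms via rank expansion of Kronecker products. arXiv:2107.09834.
\bibitem{KS20} E. Karstadt, O. Schwartz. Matrix multiplication, a little faster. \emph{J. ACM} 67(1), 2020.
\bibitem{LW49} L. H. Loomis, H. Whitney. An inequality related to the isoperimetric inequality. \emph{Bull. Amer. Math. Soc.} 55, 1949.
\bibitem{NS19} R. Nissim, O. Schwartz. Revisiting the I/O-complexity of fast matrix multiplication with recomputations. IPDPS 2019, 482--490.
\bibitem{OAI26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, 2026.
\bibitem{Sav98} J. E. Savage. \emph{Models of Computation}. Addison-Wesley, 1998.
\bibitem{Sco15} J. Scott. \emph{An I/O-Complexity Lower Bound for All Recursive Matrix Multiplication Algorithms by Path-Routing}. PhD thesis, UC Berkeley, 2015.
\bibitem{SHS15} J. Scott, O. Holtz, O. Schwartz. Matrix multiplication I/O-complexity by path routing. SPAA 2015.
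\bibitem{SLLG} T. M. Smith, B. Lowery, J. Langou, R. A. van de Geijn. A tight I/O lower bound for matrix multiplication. arXiv:1702.02017.
\bibitem{SDH21} E. Solomonik, J. Demmel, T. Hoefler. Communication lower bounds of bilinear algorithms for symmetric tensor contractions. \emph{SIAM J. Sci. Comput.} 43, 2021.
\bibitem{Str69} V. Strassen. Gaussian elimination is not optimal. \emph{Numer. Math.} 13, 1969.
\bibitem{Str73} V. Strassen. Vermeidung von Divisionen. \emph{J. Reine Angew. Math.} 264, 1973.
\bibitem{Win71} S. Winograd. On multiplication of $2\times2$ matrices. \emph{Linear Algebra Appl.} 4, 1971.
\end{thebibliography}

\appendix
\section{Proofs of technical lemmas}

\subsection{Proof of Lemma~\ref{lem:indep}}\label{app:indep}

The entries of $\bA$, and those of $\bB$, are linearly independent. Suppose the same holds for an internal node $P$, whose children $P_1,\dots,P_q$ have shape $(m',k',n')$. Index an entry of a block of $\bA_P$ by its block and its position in the block. This identifies the span of these entries with $\F^{x\times y}\otimes\F^{m'\times k'}$, and the entry $\bA_{P_s}[i][l]$ becomes $u_s\otimes e_{il}$. As $u_s\ne0$, the entries of $\bA_{P_s}$ are linearly independent, and
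\[
U_{P_s}=u_s\otimes\F^{m'\times k'}\subseteq U_P .
\]
Likewise $V_{P_s}=v_s\otimes\F^{k'\times n'}\subseteq V_P$. This proves the first claim by induction.

After reordering the tensor factors,
\[
U_{P_s}\otimes V_{P_s}=(u_s\otimes v_s)\otimes\F^{m'\times k'}\otimes\F^{k'\times n'} .
\]
The $u_s\otimes v_s$ are linearly independent, so these $q$ subspaces of $U_P\otimes V_P$ have a direct sum. An antichain in the subtree of $P$ is either $\{P\}$ or a union of antichains in the subtrees of the $P_s$. The spaces that belong to the subtree of $P_s$ all lie in $U_{P_s}\otimes V_{P_s}$. The second claim follows by induction on the height of $P$.

Finally, the spaces $(X\cap U_P)\otimes(Y\cap V_P)$ for $P\in\mathcal F$ lie in $X\otimes Y$, and their sum is direct by the second claim. Taking dimensions gives~\eqref{eq:key}. \qed

\subsection{Proof of Lemma~\ref{lem:flow}}\label{app:flow}

For $\Gamma\in\F^{m\times n}$ put
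\[
c_\Gamma=\sum_{i,j,l}\Gamma[i][j]\;\bA'[i][l]\otimes\bB'[l][j] .
\]
The map $\Gamma\mapsto c_\Gamma$ is an isomorphism onto $\cC'$. Let $\Lambda=\{\Gamma:c_\Gamma\in X\otimes Y\}$. Let $R_1\subseteq\F^m$ be the span of all columns of matrices in $\Lambda$, and $R_2\subseteq\F^n$ the span of all their rows. Then $\Lambda\subseteq R_1\otimes R_2$, so $\dim\Lambda\le\dim R_1\cdot\dim R_2$.

Take $\Gamma\in\Lambda$, and apply to the second factor of $c_\Gamma$ the functional on $V'$ that extracts the coefficient of $\bB'[l][j]$. The result is $\sum_i\Gamma[i][j]\bA'[i][l]$, and it lies in $X$. Hence for each of the $k$ values of $l$, the space $X$ contains $\{\sum_ir_i\bA'[i][l]:r\in R_1\}$. These $k$ spaces have dimension $\dim R_1$ and involve disjoint sets of basis vectors. So $\dim X\ge k\dim R_1$. Symmetrically $\dim Y\ge k\dim R_2$, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:dom}}\label{app:dom}

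Let $X\subseteq U$ and $Y\subseteq V$ be the spans of the values of the encoding vertices in $D$ that belong to $\bA$ and to $\bB$ respectively. Put $\alpha=\dim X$ and $\beta=\dim Y$. For an MSP $P$, put
\[
X_P=X\cap U_P,\qquad Y_P=Y\cap V_P,\qquad Q_P=D\cap S_P,\qquad Z_P=Z\cap\cZ_P .
\]
By (G1), $\alpha+\beta+\sum_P|Q_P|\le|D|$.

By induction, every encoding vertex dominated by $D$ has its value in $X$ or in $Y$, according to the matrix it belongs to. We claim that every vertex of $S_P$ dominated by $D$ has its value in
\[
\spn(Q_P)+X_P\otimes Y_P ,
\]
where $\spn(Q_P)$ is the span of the values of $Q_P$. This is clear if the vertex is in $D$. Otherwise its predecessors are dominated. For a product vertex, their values lie in $X_P$ and $Y_P$ by (G2). For a decoding vertex, they belong to $S_P$ by (G2), and induction applies.

By (G3), the values of $Z_P$ span a subspace of $\cC_P$ of dimension $|Z_P|$. By the claim, this subspace meets $X_P\otimes Y_P$ in dimension at least $|Z_P|-|Q_P|$. Since $k_P^2\ge M$, Lemma~\ref{lem:flow} gives
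\[
|Z_P|\le|Q_P|+\dim X_P\cdot\dim Y_P/M .
\]
Sum over the MSPs and apply~\eqref{eq:key}. As $\alpha+\beta\le4M$,
\[
|Z|\le\sum_P|Q_P|+\frac{\alpha\beta}M\le\sum_P|Q_P|+\frac{(\alpha+\beta)^2}{4M}\le\sum_P|Q_P|+\alpha+\beta\le|D| . \qed
\]

\subsection{Proof of Lemma~\ref{lem:lw}}\label{app:lw}

Define $X,Y,\alpha,\beta,X_P,Y_P$ as in Appendix~\ref{app:dom}, so that $\alpha+\beta\le|D|$. For a Type 1 MSP $P$, let $T_P$ be the set of its products in $T$, viewed as triples $(i,l,j)$. Let $\alpha_P$, $\beta_P$ and $c_P$ be the sizes of the projections of $T_P$ on $(i,l)$, $(l,j)$ and $(i,j)$. Then $\sum_Pc_P\le c$.

The $\alpha_P$ entries of $\bA_P$ used by $T_P$ are linearly independent. They lie in $X_P$, because they are values of dominated vertices. So $\alpha_P\le\dim X_P$, and likewise $\beta_P\le\dim Y_P$.

The Loomis--Whitney inequality~\cite{LW49} states that a finite subset of $\mathbb Z^3$ has size at most the square root of the product of the sizes of its three coordinate projections. Together with the Cauchy--Schwarz inequality and~\eqref{eq:key}, it gives
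\[
|T|\le\sum_P\sqrt{\alpha_P\beta_Pc_P}\le\Bigl(\sum_P\alpha_P\beta_P\Bigr)^{1/2}\Bigl(\sum_Pc_P\Bigr)^{1/2}\le\sqrt{\alpha\beta c}\le\Bigl(\frac{|D|+c}3\Bigr)^{3/2}. \qed
\]

\section{Proofs of the remaining theorems}

\subsection{Proof of Theorem~\ref{thm:tight}}\label{app:tight}

Put $\phi(P)=(m_Pk_Pn_P)^{2/3}$. By balance, each of the three matrices of $P$ has $\Theta(\phi(P))$ entries. From a node to a child, $\phi$ decreases by a factor of at least $2^{2/3}$. Irredundancy gives $q\le xy\cdot yz\le\rho^4$. The linear combinations at an internal node $P$ take $O(\phi(P))$ operations. So does peeling, which involves at most $\rho(m_Pk_P+k_Pn_P+m_Pn_P)$ elementary products.

\medskip\noindent\textbf{The schedule.}
We traverse the tree depth first and discard values that are no longer needed. Solving $P$ then takes $O(\phi(P))$ words of storage in all, since $\phi$ decreases geometrically. Call $P$ \emph{tiny} if $\phi(P)\le\varepsilon M$, where $\varepsilon=\varepsilon(\rho)$ is so small that a tiny sub-problem is not large and can be solved inside the cache. A tiny sub-problem costs $O(\phi(P))$ transfers. At any other internal node we execute the node's own operations directly from slow memory, at cost $O(\phi(P))$.

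For a standard sub-problem of shape $(m,k,n)$ that is not tiny, we use the tiling of~\cite{SLLG}. Let $h=\lfloor\sqrt M\rfloor-1$, and keep a tile of at most $h\times h$ partial sums in the cache. For each inner index, read the relevant part of a column of $\bA_P$, and then stream the relevant part of a row of $\bB_P$. This uses at most $h^2+h+3\le M$ words. The cost is
\[
k\bigl(m\lceil n/h\rceil+n\lceil m/h\rceil\bigr)+mn\le\frac{2mkn}{\sqrt M-2}+O(\phi(P)).
\]
If $P$ is not large, this is $O(\phi(P))$.

A sub-problem $P$ that is not large has $\phi(P)=O(M)$. It therefore has $O(1)$ descendants that are not tiny, and its whole subtree costs $O(\phi(P))$. We charge this to its parent if the parent is large. The total cost is at most
\[
\frac{2|\cT|}{\sqrt M-2}+O(\Sigma),\qquad\text{where }\Sigma=\sum_{P\text{ large}}\phi(P).
\]

\medskip\noindent\textbf{Bounding $\Sigma$.}
We first check that every scheme has $q>(xyz)^{2/3}$. The products span the $xz$ independent entries of $\ba\bb$, so $q\ge xz$. No nonzero $\ba$ is annihilated by all the $u_s$, so $q\ge xy$, and likewise $q\ge yz$. Hence $q\ge(xyz)^{2/3}$, and equality would force $x=y=z\ge2$ and $q=xz$. In that case each product would lie in the span of the entries of $\ba\bb$. This contradicts Lemma~\ref{lem:flow} with $\dim X=\dim Y=1$.

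All dimensions of a large $P$ are at least $\sqrt M/\rho$. So if $P$ is internal, its children satisfy
\[
\sum_s\phi(P_s)\ge q\,(xyz)^{-2/3}\bigl(1-\rho^2/\sqrt M\bigr)^2\phi(P).
\]
Only finitely many types of scheme can occur. For $M$ large enough the right side is thus at least $(1+\gamma)\phi(P)$, for some $\gamma=\gamma(\rho)>0$.

Let $\Sigma'$ be the sum of $\phi$ over the MSPs, so that $\Sigma'=O(|\cZ|)$. If a large sub-problem is not an MSP, then all its children are large, because they have the same shape. Hence $\Sigma\ge(1+\gamma)(\Sigma-\Sigma')$, which gives $\Sigma\le(1+1/\gamma)\Sigma'=O(|\cZ|)$. This proves the sequential bound.

\medskip\noindent\textbf{The parallel schedule.}
Run the schedule above with half of the cache. Only constants change, and it performs $Q=O(|\cZ|+|\cT|/\sqrt M)$ transfers. We simulate it on the parallel machine. Half of each local memory serves as the cache of one \emph{active} processor. This role, along with the cache contents, passes to the next processor in cyclic order after every $M$ simulated transfers. Being active costs each processor $O(Q/p+M)$ words.

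The other halves form a store for the slow memory, with the inputs initially spread evenly. The live contents of the slow memory are always within a constant factor of the input size. By the assumption on $pM$, at least $p/2$ processors therefore have free room in the store at all times.

Whenever a word is written, place it with the processor that has accepted the fewest words so far, among those with free room. Whenever a word is read, remove it from its holder and place it again by the same rule. There are at most $Q$ placements, so no processor accepts more than $2Q/p+1$ words. As a holder, a processor sends each accepted or initial word at most once. Thus $W=O(Q/p+M)$. \qed

\subsection{Proof of Theorem~\ref{thm:circuits}}\label{app:circuits}

We may assume that there is an MSP; let $k\ge\sqrt M$ be the common inner dimension. As there is no peeling, $k$ divides the inner dimension of every ancestor of an MSP. Cut each row of $\bA$ into consecutive pieces of length $k$, and let $\bA'$ have these pieces as its rows. Form $\bB'$ in the same way from the columns of $\bB$.

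By induction down the tree, for every large $P$, each such piece of a row of $\bA_P$ is a linear combination of rows of $\bA'$. The same holds for the columns of $\bB_P$ and $\bB'$. So the entries of the matrices $\bC_P$ of all MSPs lie in the span $\cC'$ of the entries of $\bA'\bB'$. By Lemma~\ref{lem:indep} they are linearly independent. Choose one vertex of $G$ for each of them, and call the resulting set $\cZ$.

Suppose that $d\le2M$ vertices dominate $Z\subseteq\cZ$. Each value in $Z$ is then a polynomial in their values $g_1,\dots,g_d$. After shifting the $g_i$ by constants, we may assume that they have no constant terms. As in~\cite{Str73}, we pass to homogeneous components. Let $g_i^{10}$, $g_i^{01}$ and $g_i^{11}$ be the components of bidegree $(1,0)$, $(0,1)$ and $(1,1)$ in $(\bA,\bB)$. Put $X=\spn\{g_i^{10}\}$ and $Y=\spn\{g_i^{01}\}$.

The component of bidegree $(1,1)$ of any polynomial in the $g_i$ lies in $\spn\{g_i^{11}\}+X\otimes Y$. The values in $Z$ are bilinear, so they lie in this space. By Lemma~\ref{lem:flow},
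\[
|Z|-d\le\dim\bigl(\cC'\cap(X\otimes Y)\bigr)\le d^2/k^2\le2d .
\]
Now cut a schedule with $R$ reads after every $M$-th read. The dominators given by $(\ast)$ have size at most $2M$ each, and at most $2R$ in total. Hence $|\cZ|\le6R$. \qed

\subsection{Proof of Theorem~\ref{thm:rect}}\label{app:rect}

A sub-problem has \emph{height} $j$ if its shape is $(x^j,y^j,z^j)$. There are $q^{t-j}$ such sub-problems.

\medskip\noindent\textbf{Upper bounds.}
Suppose each sub-problem of height $j$ can be solved with $O(N_*^j)$ transfers. Executing the higher levels directly from slow memory gives a total of
\begin{equation}\label{eq:levels}
O\Bigl(\sum_{i\ge j}q^{t-i}N_*^i\Bigr)=O\bigl(q^t(N_*/q)^j\bigr),
\end{equation}
because $q>N_*$. Without recomputation, we take $j=\log_{N_*}M-O(1)$, so that these sub-problems fit in the cache.

With recomputation, we take the largest $j$ with $4N^j\le M$, so that $j=\log_NM-O(1)$. The two operands of a sub-problem of height $j$ fill at most half of the cache, and we keep them there. Its CDAG has in-degree at most two and depth $O(j)=O(\log M)$. Each of its outputs can therefore be evaluated from scratch, by recursion on predecessors, in $O(\log M)\le M/2$ further words, and then written. The sub-problem costs at most $2N^j+(xz)^j=O(N_*^j)$, and~\eqref{eq:levels} gives~\eqref{eq:rect}.

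\medskip\noindent\textbf{A layered graph.}
For $2\le a\le q$, let $H_0(a)$ be a single vertex. Let $H_t(a)$ consist of $q$ copies of $H_{t-1}(a)$ and of $a^{t-1}$ groups of $a$ new sources. Every vertex of the $i$-th group has an edge to the $i$-th source of every copy. The next lemma is in the spirit of the analysis of the FFT in~\cite{HK81}.

\begin{lemma}\label{lem:layer}
A set of $d$ vertices of $H_t(a)$ dominates at most $d^{\log_aq}$ sinks.
\end{lemma}

\begin{proof}
Let $\tau=\log_aq\ge1$. The case $t=0$ is clear. Suppose the set has $d_0$ vertices among the new sources and $d_s$ in copy $s$. It contains at most $d_0/a$ whole groups. A dominated sink of copy $s$ is dominated, inside that copy, by the $d_s$ vertices together with the sources fed by those groups. By induction, at most $\sum_s(d_s+d_0/a)^\tau$ sinks are dominated. By Minkowski's inequality,
\[
\Bigl(\sum_{s=1}^q(d_s+d_0/a)^\tau\Bigr)^{1/\tau}\le\Bigl(\sum_{s=1}^qd_s^\tau\Bigr)^{1/\tau}+q^{1/\tau}\frac{d_0}a\le d .\qedhere
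\]
\end{proof}

From now on the scheme is dense. Contract each chain of $G_t$ to the matrix entry it computes. The encoder of the larger input matrix becomes $H_t(N)$, and its sinks are the operands, on that side, of the $q^t$ products. The decoder, with its edges reversed, becomes $H_t(xz)$, and its sinks are the products.

Every path of the contracted graph lifts to a path of $G_t$, and a lifted path that enters a chain follows it to its end. So if a set meets the lifted path, its image under the contraction meets the original path. We may therefore apply Lemma~\ref{lem:layer} to sets of vertices of $G_t$.

Let $Q$ be the cost of a schedule. Every input is read and every output is written, so $Q\ge N_*^t\ge M$. Cutting the schedule after every $M$-th read, or after every $M$-th write, thus gives at most $2Q/M$ segments.

\medskip\noindent\textbf{Lower bound with recomputation.}
Cut after every $M$-th read, and let $D$ be the dominator that $(\ast)$ gives for a segment, so that $|D|\le2M$. Put $\sigma=\log_Nq$. Call a product \emph{covered} if $D$ dominates its operand in $H_t(N)$. By Lemma~\ref{lem:layer}, at most $(2M)^\sigma$ products are covered. Every product computed in the segment is covered, so $Q=\Omega(q^tM^{1-\sigma})$. This matches~\eqref{eq:rect} when $N_*=N$.

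Now let $N_*=xz>N$, and let $j$ be the least integer with $q^j\ge2(2M)^\sigma$. Then $j=\log_NM+O(1)$. If $j>t$, the bound $Q\ge N_*^t$ already matches~\eqref{eq:rect}. Otherwise, let $Z$ be the set of output entries of sub-problems of height $j$ that are computed in the segment.

In the contracted decoder, each $e\in Z$ is joined by one path to each of the $q^j$ products of its sub-problem. At least half of these products are not covered. Since $D$ dominates $e$, the path from each uncovered product meets the image of $D$. So that image meets at least $|Z|q^j/2$ of these paths. An output entry of a sub-problem of height $i\le j$ lies on at most $q^i(xz)^{j-i}\le q^j$ of them. Hence $|Z|\le2|D|\le4M$.

There are $q^{t-j}(xz)^j$ entries to compute and at most $2Q/M$ segments. Thus $Q\ge q^t(N_*/q)^j/8$, which again matches~\eqref{eq:rect}.

\medskip\noindent\textbf{Lower bound without recomputation.}
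For $N_*=N$ this has just been proved. For $N_*=xz>N$ the bound is that of~\cite[Theorem 1]{BDHLS-rect}, and Lemma~\ref{lem:layer} gives a short proof. Cut after every $M$-th write. Let $D$ consist of the vertices that are written during a segment or are in the cache at its end, so that $|D|\le2M$.

Take a path from a product computed in the segment to an output, and let $v$ be its last vertex computed in the segment. Either $v$ is an output, or it is needed after the segment. As $v$ is computed only once, $v\in D$ in both cases. So the image of $D$ dominates, in $H_t(xz)$, every product computed in the segment. By Lemma~\ref{lem:layer} there are at most $(2M)^{\log_{xz}q}$ such products. Therefore
\[
Q=\Omega\bigl(q^tM^{1-\log_{xz}q}\bigr)=\Omega\bigl(q^tM^{-\log_{N_*}(q/N_*)}\bigr). \qed
\]

\end{document}
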